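\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\IH}{\mathbb H}
\newcommand{\per}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\title{\Large\bf Topological invariance of the BIC\\ of a singular Riemannian foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the basic intersection cohomology $\IH^*_{\per p}(M/\F)$ of an arbitrary singular Riemannian foliation of a compact manifold is a topological invariant, for every perversity. It is a functor for continuous foliated maps that respect the strata, it is homotopy invariant, and it depends only on the transverse topological structure. The proof rests on two approximation theorems:
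\begin{itemize}
\item[-] every continuous foliated map is approximated by, and homotopic to, a smooth foliated map;
\item[-] every continuous foliated map that respects the strata is homotopic to one that lifts smoothly to the blow ups.
\end{itemize}
\end{abstract}

\bigskip

Let $\F$ be a singular Riemannian foliation (SRF) of a compact manifold $M$. Saralegi-Aranguren and Wolak introduced its basic intersection cohomology $\IH^*_{\per p}(M/\F)$, or BIC, as an intersection cohomology for the leaf space (cf.\ \cite{SW1}). They proved finiteness and Poincar\'e Duality for the orbits of an abelian group of isometries \cite{SW2}, and later for general isometric actions \cite{SW3,SW4}.

Intersection homology has a third fundamental property: it is a topological invariant \cite{GM}. The definition of the BIC does not suggest this. It uses the smooth structure twice, in the basic forms and in the blow ups on which their perverse degree is measured. When the leaves are not closed, the leaf space is not Hausdorff, and one cannot argue by comparison with a singular theory on that space.

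We establish the topological invariance for all SRFs, with no hypothesis on the leaves, the links, the perversity, orientability or tautness. A homeomorphism sending leaves onto leaves induces an isomorphism of the BIC, compatible with products (cf.\ Corollary \ref{homeo}). More generally, the BIC is a homotopy functor for continuous stratified foliated maps (cf.\ Theorem \ref{main}), even when these are only defined locally and up to motion along the leaves (cf.\ Theorem \ref{transv}). We also obtain a Whitney approximation theorem for SRFs (cf.\ Theorem \ref{smooth}). It gives the homotopy invariance of the basic cohomology and of the spectral sequence of $\F$.

For regular Riemannian foliations, the invariance of the basic cohomology is due to El Kacimi and Nicolau \cite{EN}; see also \cite{HMS}. The approximation theorem and the invariance of the spectral sequence are, in that case, due to \'Alvarez L\'opez and Masa \cite{AM}; see \cite{HR} for the signature. For SRFs, Wolak \cite{W} proved the invariance of the ordinary basic cohomology under homeomorphisms. To our knowledge the invariance of the BIC was not known, even for isometric flows. Our functoriality statement is modelled on the one for pseudomanifolds (cf.\ \cite{CST,Fr}). Straightening a map along tubular neighborhoods is a classical idea of stratified homotopy theory (cf.\ \cite{Mi}). The work here consists in doing it while sending each leaf exactly into a leaf, although the leaves may be neither closed nor homogeneous.

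\medskip

Section 1 collects the facts about SRFs that we use. Section 2 constructs three foliated interpolation devices. Section 3 recalls the BIC and describes the maps that act on it directly. The main theorems are in Section 4.

\medskip

Throughout, $(M,\F)$ and $(N,\G)$ are SRFs on compact connected smooth manifolds without boundary, each with a fixed adapted metric.

\section{Singular Riemannian foliations}

\subsection{Strata and tubes.}\label{facts}
An SRF is a partition into connected immersed submanifolds, the \emph{leaves}, satisfying two conditions. The smooth vector fields tangent to the leaves span their tangent spaces. A geodesic of the adapted metric that is perpendicular to one leaf is perpendicular to all the leaves it meets. We use the following results of Molino (cf.\ \cite[Chapter 6]{Mo} and \cite[\S2, \S4]{AR}).

\medskip
(a) The \emph{strata} are the connected components of the sets on which the dimension of the leaves is constant. There are finitely many. Each is an embedded submanifold on which $\F$ is a regular Riemannian foliation, and the induced metric is bundle-like. The closure of a stratum is a union of strata. One stratum $R$ is open and dense; the others are called \emph{singular}.

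\medskip
(b) The closure of a leaf is a compact saturated submanifold contained in one stratum. The distance to a saturated set is constant along the leaves.

\medskip
(c) Let $B$ be a stratum, a leaf closure or a plaque. On a thin enough normal tube around $B$, write $\lambda\cdot\exp(w)=\exp(\lambda w)$. The radius $|w|$ is constant along the leaves, and the homotheties $y\mapsto\lambda\cdot y$, $0<\lambda\le1$, send leaves to leaves. The projection $\tau(y)=0\cdot y$ sends leaves into leaves. The admissible radius is uniform over compact subsets of a stratum.

\medskip
(d) For $x$ in a stratum $S$, let $\nu_x$ be the normal space of the leaf. Write $\nu_x=\nu'_x\oplus\nu''_x$, where $\nu'_x=\nu_x\cap T_xS$ and $\nu''_x=(T_xS)^\perp$. Near the origin, the foliation induced on $\nu_x$ by $\exp_x$ is the product of the pointwise foliation of $\nu'_x$ and a foliation of $\nu''_x$.

\subsection{Basic functions.}
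A function is \emph{basic} when it is constant on the leaves.

\begin{lemma}\label{part}
Let $Y$ be a stratum or a saturated open subset of $M$. Every covering of $Y$ by saturated open subsets has a subordinate locally finite partition of unity made of smooth basic functions. Every positive continuous function on $Y$ is bounded below by a positive smooth basic function.
\end{lemma}

\begin{proof}
By (b), each leaf closure $B\subset Y$ has arbitrarily thin saturated tubes. Bump functions of $d(\cdot,B)$ are smooth and basic, and their supports in $Y$ are compact when the tube is thin. The space of leaf closures of $Y$ is locally compact, metrizable and second countable. So the usual construction gives the partition of unity. For the last claim, take a partition $\{\chi_i\}$ with compact supports and a sum $\sum c_i\chi_i$ with small $c_i>0$.
\end{proof}

Let $D$ be the unit normal sphere bundle of a singular stratum $S$. We give the tube of $S$ a smooth basic radius $2r$, as small as we wish, and use the coordinates
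\begin{equation}\label{coord}
(z,t)\in D\times[0,2[\ \longmapsto\ \exp\big(t\,r(\tau z)\,z\big).
\end{equation}
Here $\tau$ also denotes the projection $D\to S$. For $t>0$ the foliation is the product of a foliation of $D$ and the pointwise foliation of the interval. By convention, the tube of the regular stratum is $R$ itself, with $t=0$ and with all homotheties equal to the identity.

\subsection{Foliated maps.}\label{folmaps}
A continuous map is \emph{foliated} if it sends each leaf into a leaf. A homotopy $H$ is \emph{foliated} if each $H_s$ is. Products carry the product foliation, and a parameter interval or circle is foliated by points.

In a distinguished chart of a stratum, a leaf has countably many plaques. So a connected subset of the chart that lies in a leaf lies in one plaque. Hence a continuous foliated map is continuous for the leaf topologies, and being foliated is a local property. In particular, maps that are only defined on open subsets may be composed freely.

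\subsection{The blow up.}\label{blow}
Replace the strata by their normal sphere bundles, beginning with the closed ones. The result is a compact manifold with corners $\wh M$ with a smooth map $\beta\colon\wh M\to M$, which identifies the interior of $\wh M$ with $R$. In a conical chart, this is the iterated local blow up of \cite{SW2}.

Over the tube of a singular stratum $S$, the space $\wh M$ is a collar $\wh D\times[0,2[$, where $\wh D$ is the blow up of $D$. The homotheties act by multiplying the second coordinate. The set $\beta^{-1}(S)=\wh D\times\{0\}$ is a bundle over $S$.

The construction depends only on the stratification. Spherical blow up along a submanifold commutes with pull-back by a submersion. Applying this to each stratum in turn gives the following fact.
\begin{equation}\label{subm}
\begin{minipage}{0.85\textwidth}
If $O\to M$ is a submersion and $O$ is stratified by the preimages of the strata, then $\wh O=O\times_M\wh M$. In particular, the submersion lifts to a smooth map $\wh O\to\wh M$.
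\end{minipage}
\end{equation}

\section{Foliated interpolation}

In this section $S$ is a stratum of $M$. A \emph{chart} of $S$ is a distinguished chart, regarded as a Riemannian submersion $\pi$ onto a local transversal. Its fibers are the plaques. The transition maps between transversals are local isometries.

\subsection{Interpolation inside a stratum.}
Let $a\in S$ and let $P$ be a plaque passing near $a$. Lift the short geodesic from $\pi(a)$ to $\pi(P)$ horizontally, starting at $a$, and call its endpoint $\Pi(a,P)\in P$. This point does not depend on the chart. It depends smoothly on $a$ and $\pi(P)$, and it equals $a$ if $a\in P$.

\begin{lemma}\label{gamma}
There is a smooth map $\gamma(a,b,s)\in S$, defined for $s\in[0,1]$ and $(a,b)$ near the diagonal of $S\times S$, such that
$$\gamma(a,b,0)=a,\qquad\gamma(a,b,1)=b,\qquad\gamma(a,a,s)=a,$$
and such that each $\gamma(\cdot,\cdot,s)$ is foliated.
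\end{lemma}

\begin{proof}
Let $\sigma_s$ be the short geodesic of $S$ from $a$ to $b$. Let $P_s$ be the plaque lying over the point of parameter $s$ on the transverse geodesic from $\pi(a)$ to $\pi(b)$. Put $\gamma(a,b,s)=\Pi(\sigma_s,P_s)$. Its plaque is $P_s$, which depends only on the plaques of $a$ and $b$.
\end{proof}

\subsection{Transport between the fibers of a tube.}
The next map moves a point near $S$ into a prescribed fiber of the tube. It must be foliated in both variables. An arbitrary connection on the normal bundle would not give this, so we use the slices of the adapted metric. The linearization of vector fields in the first step comes from Molino (cf.\ \cite[Chapter 6]{Mo} and \cite[\S2]{AR}).

\begin{proposition}\label{transport}
There is a smooth map $\Tr$ from a neighborhood $O$ of $\{(x,x)\mid x\in S\}$ in $S\times M$ into the tube of $S$ such that:
\begin{itemize}
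\item[(a)] $\tau\Tr(x,y)=x$ and $\Tr(\tau y,y)=y$;
\item[(b)] $\Tr$ is foliated;
\item[(c)] $\Tr(x,y)$ and $y$ belong to the same stratum;
\item[(d)] $\Tr$ lifts to a smooth map from the part of $S\times\wh M$ lying over $O$ into $\wh M$.
\end{itemize}
\end{proposition}

\begin{proof}
If $S=R$, put $\Tr(x,y)=x$. Suppose that $S$ is singular.

\medskip
\noindent{\bf 1. A connection along the leaves.}
Consider the bundle $\nu=\nu'\oplus\nu''$ over $S$. For a plaque $P\subset S$, pull $\F$ back by the exponential map to a neighborhood of the zero section of $\nu|_P$.

Let $W$ be a vector field tangent to $\F$. Its conjugates by the homotheties around $P$ are tangent to this foliation, by \ref{facts}\,(c). As the ratio tends to $0$, they converge to the linear vector field $W^\ell$ on $\nu|_P$ induced by the differential of the flow of $W$. So $W^\ell$ is tangent to the leaves and projects to $W|_P$. Its flow preserves the norm, because the radius is constant along the leaves. It preserves $\nu'$, because $W$ is tangent to $S$. Therefore it also preserves $\nu''$.

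Locally on $S$, choose such fields $W_1,\dots,W_k$ forming a basis of the tangent spaces of the leaves of $S$. Declare $W_1^\ell,\dots,W_k^\ell$ to be horizontal, and glue by a partition of unity on $S$. We obtain a smooth linear connection on $\nu$ along the leaves of $S$. It preserves the metric and the splitting. Its parallel transport keeps a short vector in its leaf.

The projection $\mathrm{pr}\colon\nu|_P\to\nu''|_P\subset\nu|_P$ is foliated near the zero section. Indeed, the tangent space of a leaf is the sum of the horizontal space and the tangent space of the foliation induced on the fiber. The differential of $\mathrm{pr}$ sends horizontal vectors to horizontal vectors. It sends the vectors of the second summand to vectors tangent to the leaves, by \ref{facts}\,(d).

\medskip
\noindent{\bf 2. Definition.}
Let $u$ be tangent to the leaf at $x\in S$. Write $/\!/_u$ for the parallel transport along the geodesic of that leaf with initial velocity $u$. The map
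$$(x;u,v,w)\longmapsto\big(x,\ \exp(/\!/_u(v+w))\big),\qquad v\in\nu'_x,\quad w\in\nu''_x,$$
is a diffeomorphism from a neighborhood of the zero section of $TM|_S$ onto a neighborhood of the diagonal. Put
$$\Tr\big(x,\exp(/\!/_u(v+w))\big)=\exp_x(w).$$
Property (a) is immediate.

\medskip
\noindent{\bf 3. The other properties.}
Let $x$ and $y=\exp(/\!/_u(v+w))$ move along leaves, with $x$ in a plaque $P$. The vector $/\!/_u(v+w)$ stays in one leaf of $\nu|_P$. So does its projection $/\!/_uw$. The vector $w$ is a parallel translate of the latter, so it stays in the same leaf. This proves (b).

The point $y$ is in the leaf of $\exp_x(v+w)$. By \ref{facts}\,(d), the leaves through the points $\exp_x(cv+w)$, $0\le c\le1$, all have the same dimension. This proves (c).

By (a), $\Tr$ is a submersion along the diagonal, hence on $O$ after shrinking. By (c), the preimages of the strata form the product stratification of $O\subset S\times M$. Now (d) follows from (\ref{subm}).
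\end{proof}

\subsection{Maps into a stratum.}
We adapt Karcher's smoothing by centers of mass \cite{Ka}. The target is regular here, but the source may be singular.

\begin{proposition}\label{into}
Let $Y$ be a stratum or a saturated open subset of $N$, and let $f\colon Y\to S$ be continuous and foliated. For every continuous function $\varepsilon>0$ on $Y$, there is a smooth foliated map $g\colon Y\to S$ with $d(f,g)<\varepsilon$.
\end{proposition}

\begin{proof}
Choose a continuous function $\eta>0$ on $Y$ so small that the $\eta(x)$-ball of $S$ around $f(x)$ lies well inside a chart and projects into a small convex ball of the transversal.

\medskip
\noindent{\bf 1. A family of measures.}
Let $B\subset Y$ be a leaf closure, with a tube $\tau_B\colon T_B\to B$, and let $\delta_B>0$. For $x\in T_B\cap Y$, consider the vectors $v$ tangent to $B$ at $\tau_B(x)$ and normal to the leaf. On this space take the probability measure proportional to $\psi(|v|/\delta_B)\,dv$, where $\psi$ is a fixed even bump function. Let $m^B_x$ be its image under the exponential map of $B$.

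Since $B$ is compact, we may choose $T_B$ and $\delta_B$ so that the following holds for all $x\in T_B\cap Y$. The support of $m_x^B$ lies in a chart of $B$ whose image under $f$ is inside the $\eta(x)$-ball around $f(x)$. Take a basic partition of unity $\{\chi_i\}$ subordinate to tubes $T_{B_i}$ of this kind, and put
$$m_x=\sum_i\chi_i(x)\,m_x^{B_i}.$$

\medskip
\noindent{\bf 2. The center of mass.}
In a chart $\pi$ of $S$ around $f(x)$, consider the function
$$e_x(a)=\int d\big(a,\pi f(y)\big)^2\,dm_x(y)$$
on the transversal. It has a unique minimum $c(x)$ in the small convex ball, and this minimum is nondegenerate \cite{Ka}.

Let $\pi_i$ be a chart of $B_i$ as above. By \ref{folmaps}, $\pi f=\bar f_i\circ\pi_i$ for some continuous map $\bar f_i$. The measure $(\pi_i)_*m_x^{B_i}$ has a smooth density, which depends smoothly and only on $\pi_i\tau_{B_i}(x)$. Hence $e_x(a)$ is smooth in $(x,a)$. It is locally constant when $x$ moves along a leaf, since $\tau_{B_i}$ is foliated and $\chi_i$ is basic. By the implicit function theorem, $c(x)$ has the same two properties. The plaque $P(x)=\pi^{-1}(c(x))$ near $f(x)$ does not depend on the chart, because the transition maps are isometries.

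\medskip
\noindent{\bf 3. The map.}
Choose a smooth map $f'\colon Y\to S$ close to $f$, not necessarily foliated. Put $g(x)=\Pi(f'(x),P(x))$. This map is smooth, and $\pi g=c$, so it is foliated. It satisfies $d(f,g)<\varepsilon$ when $\eta$ and $d(f,f')$ are small enough.
\end{proof}

\section{Basic intersection cohomology}

\subsection{Perverse forms.}
We recall the definition of \cite[\S3]{SW2}, expressed on the global blow up. A \emph{perverse form} is a differential form on $R$ that extends smoothly to $\wh M$.

Let $S$ be a singular stratum. For $k\ge0$, we write $\|\omega\|_S\le k$ if the pull-back of $\omega$ to $\beta^{-1}(S)$ is annihilated by contraction with any $k+1$ vectors tangent to a fiber of $\beta^{-1}(S)\to S$. For $k<0$, the same notation means that this pull-back vanishes. By density, it is enough to check these conditions on the interior of $\beta^{-1}(S)$, as is done in \cite{SW2}.

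A \emph{perversity} $\per p$ assigns an integer to each singular stratum; we put $\per p(R)=0$. The complex $\Omega^*_{\per p}(M/\F)$ consists of the perverse forms that are basic on $R$ and satisfy
$$\|\omega\|_S\le\per p(S)\quad\text{and}\quad\|d\omega\|_S\le\per p(S)$$
for every singular stratum $S$. Its cohomology is the BIC, $\IH^*_{\per p}(M/\F)$. The wedge product adds perversities.

\subsection{Liftable maps.}
A continuous foliated map $f\colon N\to M$ is \emph{stratified} if it sends each stratum $S$ into a stratum $S^f$, and the regular stratum into the regular stratum. Several strata may go into the same one, and a singular stratum may go into $R$. We write $f^*\per q\le\per p$ when $\per q(S^f)\le\per p(S)$ for every singular stratum $S$ of $N$.

A stratified map is \emph{liftable} if its restriction to the regular stratum extends to a smooth map $\wh f\colon\wh N\to\wh M$. Then $\beta\wh f=f\beta$, by density. Liftability is a local property on $N$, and it is preserved by composition. Both notions apply to homotopies, with strata $S\times[0,1]$ and blow up $\wh N\times[0,1]$.

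\begin{proposition}\label{pull}
Suppose $f^*\per q\le\per p$. If $f$ is liftable, pull-back defines a morphism
$$f^*\colon\Omega^*_{\per q}(M/\F)\longrightarrow\Omega^*_{\per p}(N/\G).$$
Two maps joined by a liftable homotopy induce the same map in cohomology.
\end{proposition}

\begin{proof}
The form $\wh f^*\omega$ is smooth on $\wh N$ and basic on the regular stratum. If $S^f$ is singular, then $\wh f$ sends $\beta^{-1}(S)$ into $\beta^{-1}(S^f)$, and fibers into fibers. So a bound on $\|\omega\|_{S^f}$ is also a bound on $\|\wh f^*\omega\|_S$. If $S^f$ is regular, then $\wh f$ is constant on the fibers of $\beta^{-1}(S)\to S$, so $\|\wh f^*\omega\|_S\le0$. The same arguments apply to $d\omega$.

For a liftable homotopy $H$, put $K\omega=\int_0^1 i_{\partial/\partial s}\wh H^*\omega\,ds$. This form is smooth on $\wh N$ and basic. The field $\partial/\partial s$ is tangent to $\beta^{-1}(S)\times[0,1]$, so the preceding argument gives $\|K\omega\|_S\le\per p(S)$. The identity $dK+Kd=H_1^*-H_0^*$ gives the same bound for $dK\omega$. Thus $K$ is a homotopy operator between the two complexes.
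\end{proof}

A homeomorphism need not be liftable, even if it is a diffeomorphism on each stratum. For example, foliate $\R\times\mathbb C^2$ by the Hopf circles of the second factor. The foliated homeomorphism $(x,z)\mapsto(x+|z|^{1/2},z)$ pulls $dx$ back to a form that is not perverse.

\section{Approximation and invariance}

\subsection{Smooth approximation.}
We begin with maps that are not required to respect the strata.

\begin{theorem}\label{smooth}
Let $f\colon N\to M$ be a continuous foliated map that is smooth near a closed saturated set $A$, possibly empty. For every $\varepsilon>0$, there is a foliated homotopy from $f$ to a smooth foliated map, which is stationary near $A$ and moves points by less than $\varepsilon$.
\end{theorem}

\begin{proof}
Number the strata $S_1,\dots,S_k$ of $M$ so that each $X_j=S_1\cup\dots\cup S_j$ is closed, and put $X_0=\emptyset$. Let $W\supset A$ be a saturated open set on which $f$ is smooth. The sets $\Sigma_j=f^{-1}(X_j)\setminus W$ are closed and saturated.

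By descending induction, we deform $f$ into a foliated map $f_j$ that is smooth outside $\Sigma_j$, and equals $f$ on $\Sigma_j$ and near $A$. We start with $f_k=f$; the map $f_0$ will be smooth.

Suppose that $f_j$ is constructed. Put $U=N\setminus\Sigma_{j-1}$ and $C=\Sigma_j\cap U$. The set $C$ is closed in $U$, and $f_j(C)\subset S_j$. Choose a thin saturated neighborhood $Y$ of $C$ in $U$, away from $A$, that $f_j$ sends into the tube of $S_j$. Proposition \ref{into} gives a smooth foliated map $g\colon Y\to S_j$ close to $\tau f_j$. By Lemma \ref{part}, there are smooth basic functions $\chi,\mu\colon U\to[0,1]$ with
$$\supp\chi\subset Y,\qquad\chi=1\text{ on }\supp\mu,\qquad\mu=1\text{ near }C.$$
Using the maps $\gamma$ and $\Tr$ of the stratum $S_j$, put
$$H_s=(1-s\mu)\cdot\Tr\big(\gamma(\tau f_j,\,g,\,s\chi),\ f_j\big)\quad\text{on }Y,$$
and $H_s=f_j$ elsewhere. The formula gives $f_j$ wherever $s\chi=0$.

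At a point of $C$, the formula also gives $f_j$ if $g$ is replaced by $\tau f_j$. So we may choose first $Y$ and then $g$ so that $H$ is defined and
$$d\big(H_s(y),f_j(y)\big)<\min\{\varepsilon/k,\ d(y,\Sigma_{j-1})\}\qquad(y\in Y).$$
This inequality makes $H$ continuous at the points of $\Sigma_{j-1}$.

Each $H_s$ is foliated, by Lemma \ref{gamma}, Proposition \ref{transport}\,(b) and \ref{facts}\,(c). Near $C$ we have $H_1=g$. On $U\setminus C$ the map $f_j$ is smooth, hence so is $H_1$. We take $f_{j-1}=H_1$.
\end{proof}

Filter the de Rham complex of $M$ as follows: $F^k\Omega^n(M)$ consists of the forms annihilated by any $n-k+1$ vectors tangent to a leaf. The resulting spectral sequence $E_i(\F)$ converges to $H^*(M;\R)$, and $E_2^{*,0}(\F)$ is the basic cohomology $H^*(M/\F)$.

\begin{corollary}\label{spectral}
The algebras $E_i(\F)$, $i\ge2$, and in particular $H^*(M/\F)$, are functorial for continuous foliated maps and invariant under continuous foliated homotopies.
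\end{corollary}

\begin{proof}
Smooth foliated maps preserve the filtration. The homotopy operator of a smooth foliated homotopy sends $F^k$ into $F^{k-1}$. So the two ends of such a homotopy induce the same map on $E_i$ for $i\ge2$.

Every continuous foliated map is homotopic to a smooth one, by Theorem \ref{smooth}. Consider a continuous foliated homotopy between two smooth maps. Make it stationary near its ends and double it, obtaining a map $N\times\mathbb S^1\to M$. Theorem \ref{smooth}, with $A=N\times\{\text{the two end parameters}\}$, replaces it by a smooth homotopy with the same ends. The induced maps are therefore well defined and functorial.
\end{proof}

\subsection{Liftable approximation.}
The preceding deformation collapses tubes onto strata, so it is of no use for the BIC. We now keep the strata and make the map conical along each of them.

\begin{theorem}\label{lift}
Let $f\colon N\to M$ be a stratified map that is liftable near a closed saturated set $A$, possibly empty. There is a stratified homotopy, stationary near $A$, from $f$ to a liftable map.
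\end{theorem}

\begin{proof}
Number the strata $S_0,S_1,\dots$ of $N$ so that each $U_i=S_0\cup\dots\cup S_i$ is open, and put $U_{-1}=\emptyset$. Suppose that $f$ is liftable on $U_{i-1}$ and on a saturated open set $W\supset A$. It suffices to deform it, without changing it near $A$, into a map that is liftable on $U_i$. Put $S=S_i$ and $S'=S^f$. Let $\tau'$, $\gamma$ and $\Tr$ be the maps attached to $S'$.

\medskip
\noindent{\bf 1. The homotopy.}
Choose a smooth foliated map $g\colon S\to S'$ close to $f|_S$, by Proposition \ref{into}. Choose a thin tube around $S$, with the coordinates $y=(z,t)$ of (\ref{coord}). Its points with $t>0$ lie in $U_{i-1}$. Fix a smooth function $\kappa$ with values in $[0,1]$, equal to $1$ for $t\le1/2$ and to $0$ for $t\ge3/4$. Put
$$t_s=t+s\kappa(t)(1-t),\qquad x_s(y)=\gamma\big(\tau'f(y),\ g(\tau y),\ s\kappa(t)\big).$$
On the tube define
\begin{equation}\label{cone}
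H_s(y)=
\begin{cases}
\dfrac{t}{t_s}\cdot\Tr\big(x_s(y),\,f(z,t_s)\big)&\text{if }t>0,\\[2mm]
x_s(y)&\text{if }t=0.
\end{cases}
\end{equation}
Note that $t\le t_s$. By Proposition \ref{transport}\,(a), $H_s(y)=f(y)$ when $s=0$ or $t\ge3/4$. We extend $H_s$ by $f$ outside the tube.

As the radius $r$ tends to $0$ and $g$ tends to $f|_S$, all the points of $M$ occurring in (\ref{cone}) tend to $f(\tau y)$. The convergence is uniform over compact subsets of $S$. By Lemma \ref{part} and Proposition \ref{into}, we can therefore choose $r$ and $g$ so that (\ref{cone}) is defined and
\begin{equation}\label{small}
4r(x)\le d(x,N\setminus U_i),\qquad d\big(H_s(y),f(y)\big)\le d(y,N\setminus U_i).
\end{equation}
These two conditions are empty when $U_i=N$.

\medskip
\noindent{\bf 2. The homotopy is continuous and stratified.}
The first inequality of (\ref{small}) makes $\{t\le1\}$ closed in $U_i$. The second gives continuity at the points of $N\setminus U_i$.

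It remains to check continuity at $S$. The projection $\tau'H_s(y)=x_s(y)$ is continuous on the whole tube. So we must show that the radius of $H_s(y)$ tends to $0$ when $y$ tends to a point of $S$. Along a subsequence, there are two possibilities. If $t_s\to0$, then $f(z,t_s)$ tends to a point of $S'$, and the radius of its transport tends to $0$. If $t_s$ stays away from $0$, then $t/t_s\to0$. In both cases the claim follows.

The coordinate $t$ is basic, and all the maps in (\ref{cone}) are foliated. Hence $H_s$ is foliated. For $t>0$, the points $y$ and $(z,t_s)$ lie in the same stratum. Transport and homotheties of positive ratio preserve the strata, so $H_s(y)$ lies in the stratum of $f(y)$. For $t=0$ we have $H_s(y)\in S'$. Thus $H$ is stratified.

\medskip
\noindent{\bf 3. Liftability.}
We claim:
\begin{itemize}
\item[(i)] $H_1$ is liftable on $U_i$;
\item[(ii)] $H$ is liftable on $(W\cap U_i)\times[0,1]$.
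\end{itemize}
Wherever $f$ is liftable, $x_s$ is a smooth function of $s$ and of the point of $\wh N$. If $S'$ is regular, then $H_s=x_s$ on the tube, and $H_1=g\tau$ for $t\le1/2$. Both claims follow. This covers the case $i=0$.

Suppose that $S'$ is singular. Write the points of $\wh M$ over its tube as $(\theta,\rho)$, where $\theta$ is in the blown up sphere bundle and $\rho\ge0$ is the radius. By Proposition \ref{transport}\,(d), the map $\Tr(x,f(z,t'))$ has a lift
$$\big(\theta(x,z,t'),\ \rho(x,z,t')\big),\qquad x\in S',\quad z\in\wh D.$$
This lift is smooth for $t'>0$, since $f$ is liftable on $U_{i-1}$. It is smooth up to $t'=0$ over the points of $S\cap W$. The lift of $H$ is
\begin{equation}\label{lifted}
\Big(\theta(x_s,z,t_s),\ t\,\frac{\rho(x_s,z,t_s)}{t_s}\Big).
\end{equation}
It is smooth for $t>0$.

For $s=1$ and $t\le1/2$ we have $t_s=1$ and $x_s=g(\tau z)$. Then (\ref{lifted}) is smooth up to $t=0$, which proves (i).

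Over $S\cap W$ we have $\rho(x,z,0)=0$, because $f(S)\subset S'$ and transport preserves the strata. Hence $\rho(x,z,t')/t'$ extends smoothly to $t'=0$. So (\ref{lifted}) is smooth there for all $s$, which proves (ii).

\medskip
\noindent{\bf 4. Conclusion.}
Choose a smooth basic function $\chi\colon N\to[0,1]$, equal to $0$ near $A$ and to $1$ near $N\setminus W$. The homotopy $H(y,s\chi(y))$ is stratified and stationary near $A$. Its end is liftable on $W\cap U_i$ by (ii), and at the other points of $U_i$ by (i). We repeat the procedure with the next stratum, after shrinking $W$.
\end{proof}

\subsection{Topological invariance.}
We can now prove the main result.

\begin{theorem}\label{main}
Every continuous stratified foliated map $f\colon N\to M$ induces maps
$$f^*\colon\IH^*_{\per q}(M/\F)\longrightarrow\IH^*_{\per p}(N/\G),\qquad f^*\per q\le\per p.$$
They are given by pull-back when $f$ is liftable. They depend only on the stratified homotopy class of $f$. They are compatible with composition, with products and with change of perversity.
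\end{theorem}

\begin{proof}
By Theorem \ref{lift}, the class of $f$ contains a liftable map. Define $f^*$ using this map and Proposition \ref{pull}.

Two liftable maps in the class are joined by a stratified homotopy. Make it stationary near its ends and double it. We get a stratified map $N\times\mathbb S^1\to M$, which is liftable near $A=N\times\{\text{the two end parameters}\}$. Theorem \ref{lift} yields a liftable homotopy between the same two maps. By Proposition \ref{pull}, they induce the same map in cohomology.

The stated compatibilities hold for pull-backs of forms. Since compositions of stratified homotopies are stratified, they hold for $f^*$.
\end{proof}

\begin{corollary}\label{homeo}
Let $h\colon N\to M$ be a homeomorphism sending leaves onto leaves or, more generally, a stratified foliated homotopy equivalence. Then $h$ induces a bijection between the strata. For every perversity, transported by this bijection, there is an isomorphism
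$$h^*\colon\IH^*_{\per p}(M/\F)\cong\IH^*_{\per p}(N/\G).$$
These isomorphisms come from a single quasi-isomorphism of the perverse differential graded algebras $\{\Omega^*_{\per p}\}_{\per p}$.
\end{corollary}

\begin{proof}
By \ref{folmaps}, a homeomorphism as in the statement restricts to homeomorphisms between leaves. So it preserves their dimension, and both $h$ and $h^{-1}$ are stratified. A stratified homotopy from the identity keeps each stratum in itself. Hence a stratified homotopy equivalence also induces a bijection between the strata. Now apply Theorem \ref{main}. The quasi-isomorphism is the pull-back by one liftable map homotopic to $h$.
\end{proof}

In particular, the perverse Massey products are topological invariants. So is the duality pairing, where it is known to be perfect. Let $\ell$ be the codimension of $\F$, and let $\per t(S)=\ell-\operatorname{codim}_S\F_S-2$ be the top perversity.

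\begin{corollary}
Let $\F$ and $\G$ be given by isometric actions of abelian groups on oriented manifolds, or by orientable isometric actions in the sense of \cite{SW4}. A homeomorphism sending leaves onto leaves preserves all the Poincar\'e pairings, up to one common nonzero factor. If $\per t$ takes even values and $4$ divides $\ell$, it preserves, up to sign, the signature of $\IH^{\ell/2}_{\per t/2}(M/\F)$.
\end{corollary}

\begin{proof}
The homeomorphism preserves $\ell$ and $\per t$. By \cite{SW2,SW4}, for $\per p+\per q=\per t$ there is a perfect pairing between $\IH^*_{\per p}$ and $\IH^{\ell-*}_{\per q}$. It is the product followed by a fixed linear form on $\IH^\ell_{\per t}$. This last space is a line, being dual to $\IH^0_{\per0}=\R$. The claim follows from the multiplicativity of $h^*$.
\end{proof}

\subsection{Transverse invariance.}
The BIC should not depend on the ambient manifold. To express this we use a singular version of Haefliger's morphisms of pseudogroups (cf.\ \cite{AM}).

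A homotopy is \emph{leafwise} if each of its tracks lies in a leaf. A \emph{transverse map} from $N$ to $M$ is a family of continuous foliated maps $f_i\colon V_i\to M$, defined on an open covering of $N$, such that any two are leafwise homotopic near each point of their common domain. Two families define the same transverse map if their union is again such a family. Transverse maps can be composed. A transverse map is stratified, or liftable, if it has a family whose members are so. Homotopies are transverse maps defined on $N\times[0,1]$.

For instance, let $N\to M$ be a smooth bundle with connected fibers, and let $\G$ be the pull-back of $\F$. The local sections form a stratified transverse map inverse to the projection. So invertible transverse maps may relate manifolds of different dimensions and homotopy types.

\begin{theorem}\label{transv}
Theorem \ref{main} holds for stratified transverse maps. In particular, two SRFs related by mutually inverse stratified transverse maps have isomorphic BIC for every perversity.
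\end{theorem}

\begin{proof}
Suppose first that the $f_i$ are liftable. Near a regular point, the maps induced by $f_i$ and $f_j$ on transversals differ by the holonomy along a track of the leafwise homotopy. Hence $f_i^*\omega=f_j^*\omega$ for every basic form $\omega$. These forms glue, and so do the homotopy operators. Thus Proposition \ref{pull} remains valid. It remains to extend Theorem \ref{lift}.

Since $N$ is compact, we may shrink the covering so that the following holds. There are finitely many maps $f_i$, and finitely many leafwise homotopies $h_a(\cdot,u)$, $u\in[0,1]$, connect them. All of them are defined on neighborhoods of compact sets, whose interiors still cover $N$ and the overlaps, respectively. Each stage $h_a(\cdot,u)$ is foliated and stratified.

In the proofs of Proposition \ref{into} and Theorem \ref{lift}, the new value at a point uses only the old values in a small neighborhood of that point. The data chosen on $N$ are tubes, measures and cut-off functions. The conditions that the map imposes on the tubes and measures are smallness conditions, locally uniform along the stratum being treated. So one choice serves for all the $f_i$ and all the stages $h_a(\cdot,u)$, after shrinking their domains slightly. We check that the modified maps again form a transverse map.

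Consider Proposition \ref{into} on the stratum $S$. As $u$ varies, the maps induced by $h_a(\cdot,u)$ on transversals differ by holonomy transformations. These are isometries, so they preserve centers of mass. Therefore the plaque $P(x)$ stays in one leaf. If $h_a$ joins $f_i$ to $f_j$, choose the auxiliary map $f'$ for $h_a$ continuous in $(x,u)$, close to $h_a$, and equal at the ends to the smooth maps chosen for $f_i$ and $f_j$. We obtain a leafwise homotopy $g_a$ from $g_i$ to $g_j$.

Now insert $h_a$ and $g_a$ in (\ref{cone}), in place of $f$ and $g$. Steps 1 and 2 of that proof do not use liftability, and they give continuity also in $u$. The maps $\tau'$, $\gamma$, $\Tr$ and the homotheties are foliated. So, for fixed $(y,s)$, the result stays in one leaf as $u$ varies. Thus the homotopies constructed from $f_i$ and $f_j$ are leafwise homotopic, and together they define a homotopy of transverse maps. Steps 3 and 4 apply to each $f_i$ separately. After finitely many strata we reach a liftable transverse map, with no change near $A$.

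The proof of Theorem \ref{main} now applies without modification.
\end{proof}

\subsection{Remarks.}
(a) The Riemannian hypothesis cannot be dropped. A regular foliation is conical, and its BIC is its basic cohomology. For general foliations the latter is not a topological invariant \cite{EN}.

\medskip
\noindent(b) The proofs use neither finiteness nor duality. The two approximation theorems therefore apply to any invariant that is functorial and homotopy invariant for smooth foliated maps, or for liftable maps.

\medskip
\noindent(c) Our maps are required to respect the strata. For a homeomorphism sending leaves onto leaves this is automatic. For classical perversities, the theorem of \cite{GM} also allows homeomorphisms of pseudomanifolds that do not respect a given stratification. We do not prove an analogue of that statement for non-Hausdorff leaf spaces.

\end{document}
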